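\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{algo}[lemma]{Algorithm}
\newtheorem*{main}{Main theorem}
\newcommand{\sh}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\smallskip}
\newcommand{\rk}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\db}{\bar d}
\newcommand{\eps}{\varepsilon}

\title{Almost shortest braid words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every $n$ and every $\eps>0$, there is a polynomial time
algorithm which converts a word in the Artin generators of $B_n$ into an
equivalent word at most $1+\eps$ times as long as the shortest one.

The reason is geometric. Every braid has an almost shortest representative
which is {\sl taut}, meaning that its intermediate curve diagrams make no
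large detours, except by twisting. Only polynomially many braids can occur
as prefixes of such a representative, and they can be found by comparing
curve diagrams in reduced form.
\end{abstract}

\noindent{\bf AMS Classification numbers}\quad Primary: 20F36, 20F10\quad
Secondary: 57K20, 68W25

\setcounter{section}{-1}
\section{Introduction}

The {\sl length} $|\beta|$ of a braid $\beta\in B_n$ is the least number of
letters $\sigma_i^{\pm1}$ in a word representing it, ie its minimal number
of crossings. Paterson and Razborov \cite{PR} proved that recognising
shortest words is co-NP-complete if $n$ is allowed to vary. For $n=3$
shortest words can be found quickly, by the algorithms of Berger
\cite{Berger} and Wiest \cite{Wiest}. How short a word can be found in
polynomial time for a fixed $n\ge4$ is a long-standing question; see Birman
and Brendle \cite[Open Problem 19]{BB} and Garber \cite{Garber}. Garside
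normal forms come within a factor $n(n-1)/2$ of the minimum \cite{Charney},
and the algorithm of Dynnikov and Wiest \cite{DW} also comes within a factor
depending on $n$. As far as we know, no method was available for any $n\ge4$
which brings this factor arbitrarily close to $1$. We settle the
approximation problem by showing that every factor greater than $1$ can be
achieved.

\begin{main}
For every $n$ and every $\eps>0$ there is a polynomial time algorithm which,
given a word representing $\beta\in B_n$, finds a word for $\beta$ with at
most $(1+\eps)|\beta|$ letters.
\end{main}

We make no claim about the case $\eps=0$.

One step of our algorithm adapts the diagrams by which Fenn, Greene, Rolfsen, Rourke and
Wiest \cite{FGRRW} order the braid group. They replace braids by curve
diagrams, pull the diagrams tight, and record the side on which one branches
off from another. We record instead how far two tight diagrams run together
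before they branch. Suppose that a word has been read up to some point. If
the diagrams of the beginning and of the end, seen from that point, run
together for a long way, other than by spiralling round a closed curve, then
the word is making a detour. This gives a fast test for detours, and only
polynomially many braids pass it.

The difficulty is that shortest words do make detours, and may have
exponentially many different prefixes. Most of our work goes into showing
that all detours other than twisting can be removed at an arbitrarily small
relative cost. We measure detours by the subsurface projections of Masur and
Minsky \cite{MM1,MM2}. Their theory determines length only up to a constant
factor, and shortest words for general generating sets need not follow their
hierarchies (Rafi and Verberne \cite{RV}). We eliminate the constant factor
by means of an exact additivity property of crossing numbers.

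Additivity is proved in section 1, and section 2 collects what we need about
projections. In section 3 we prove that almost shortest words can be chosen
taut. Section 4 contains the test for detours and section 5 the algorithm.
The arithmetic needed to handle exponentially long curve diagrams is
described in an appendix.

\section{Weighted braids and round curves}

The main theorem is trivial for $n\le2$. For $n\ge3$ let $S$ be the sphere
with punctures $1,\ldots,n,\infty$. The group $B_n$ acts on the left on
isotopy classes in $S$. Its centre $Z$ is generated by the full twist
$\Delta^2$, and $B_n/Z$ has finite index in the mapping class group of $S$.

A {\sl curve} is an isotopy class of essential, non-peripheral simple closed
curves. It is {\sl round} if it is represented by a circle centred on the
real axis. Let $R$ be the finite set of round curves; they fill $S$. We use
$xR$ as the {\sl curve diagram} of a braid $x$. It depends only on $xZ$.

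A {\sl path} is an edge path in the Cayley graph, in which $x$ is joined to
$x\sigma_i^{\pm1}$. For the sake of an induction we give each string a
positive integer {\sl weight}, strings being named by their initial
positions. Each edge adds a crossing of two strings, and its {\sl cost} is
the product of their weights. Let $d(x,y)$ be the least cost of a path from
$x$ to $y$, and put
$$\db(x,y)=\min_k d(x,y\Delta^{2k}).$$
If all weights are $1$ then $d(1,\beta)=|\beta|$. Left translation preserves
costs, after a permutation of the weights. The signed sum of the costs along
a path depends only on its ends, so a path whose crossings all have the same
sign is a geodesic.

For a curve $c$ let
$$P_c=\{x\in B_n : c\in xR\}.$$
After a translation we may suppose that $c$ is round, and encloses $k$
punctures with $2\le k\le n-1$. Then $P_c$ consists of the braids which
carry these $k$ strings in a tube. Such a braid $x$ is determined by the
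braid $x'\in B_k$ inside the tube and the braid $x''\in B_{n-k+1}$ in which
the tube counts as one string, and all pairs $(x',x'')$ occur (see eg
\cite{GW}). Give the tube the sum of the weights of its strings.

\begin{lemma}[Additivity]\label{add}
If $x,y\in P_c$ then $d(x,y)=d(x',y')+d(x'',y'')$.
\end{lemma}

\begin{proof}
A path from $x'$ to $y'$ followed by a path from $x''$ to $y''$ gives a path
from $x$ to $y$ with the same total cost.

Conversely take any path from $x$ to $y$. Deleting the strings outside the
tube gives a path from $x'$ to $y'$, whose cost is that of the crossings
between two inside strings. Deleting instead all the inside strings but one,
and giving that one the weight $w$ of the tube, gives a path from $x''$ to
$y''$. Choose the survivor at random, a string of weight $w_a$ being chosen
with probability $w_a/w$. A crossing of this string with an outside string
of weight $w_b$ then has expected cost $(w_a/w)ww_b=w_aw_b$. Hence the
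expected total cost of the two new paths equals the cost of the old one.
\end{proof}

\section{Projections}

From now on the constants implied by $O(\cdot)$, and those called $\kappa$
or $C_i$, depend only on $n$ and the weights.

A {\sl domain} is $S$ itself, or a component other than a pair of pants of
the complement of some disjoint curves, or an annulus about a curve. The
{\sl level} of a non-annular domain is its number of ends minus three, and
annuli have level $0$. We write $U\subsetneq Y$ if $U$ is a proper subdomain
of $Y$ and is not a peripheral annulus. A curve {\sl cuts} $Y$ if it cannot
be isotoped off $Y$, and otherwise {\sl misses} $Y$.

Each domain has a curve graph $\CC(Y)$, to which the curves cutting $Y$
project \cite{MM2}. Write $\pi_Y(x)$ for the projection of $xR$, write
$d_Y(x,y)$ for the diameter of $\pi_Y(x)\cup\pi_Y(y)$, and let $[x,y]_Y$ be a
geodesic from $\pi_Y(x)$ to $\pi_Y(y)$. The {\sl detour} of $z$ in $Y$ is
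$$e_Y(z;x,y)=\tfrac12\bigl(d_Y(x,z)+d_Y(z,y)-d_Y(x,y)\bigr).$$
Let $H_A(x,y)$ be the set of $z$ with $e_Y(z;x,y)\le A$ for all domains $Y$.

We use the following theorems. They are usually stated for the marking
graph, to which $(B_n/Z,\db)$ is equivariantly quasi-isometric. There is a
constant $\kappa$ such that:

\begin{itemize}
\item[(F1)] \cite{MM1,MM2} Each $\CC(Y)$ is $\kappa$--hyperbolic, and
$d_Y(x,y)\le\kappa\db(x,y)+\kappa$. If $Y$ is the annulus about $c$ and $T_c$
is the Dehn twist, then the sets $\pi_Y(T_c^kx)$ are $\kappa$--dense in
$\CC(Y)$, and $d_Y(x,T_c^kx)$ is within $\kappa$ of $|k|$.

\item[(F2)] \cite{MM2} If $U\subsetneq Y$ and $d_U(x,y)>\kappa$, then some
vertex of $[x,y]_Y$ misses $U$.

\item[(F3)] \cite{Beh} If $U$ and $Y$ are neither disjoint nor nested, then
for every $x$ either $d_U(x,\partial Y)\le\kappa$ or
$d_Y(x,\partial U)\le\kappa$.

\item[(F4)] \cite{MM2} For each $A\ge\kappa$, the sum of those $d_Y(x,y)$
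which exceed $A$ agrees with $\db(x,y)$, up to multiplicative and additive
constants depending on $A$.

\item[(F5)] \cite{MM2} There is a path in $H_\kappa(x,y)$ from $x$ to a point
of $yZ$, of cost at most $\kappa\db(x,y)$.

\item[(F6)] \cite{BM1} For each curve $c$ and braid $z$ there is a {\sl gate}
$g_c(z)\in P_c$ with $d_U(z,g_c(z))\le\kappa$ for all $U$ missed by $c$.

\item[(F7)] \cite{BM2} Any three braids have a {\sl centroid} $m(x,y,z)$,
whose projection to every $\CC(Y)$ is within $\kappa$ of each of $[x,y]_Y$,
$[y,z]_Y$ and $[z,x]_Y$.

\item[(F8)] \cite{BM2} For fixed $A$, the number of cosets of $Z$ in
$H_A(x,y)$ is bounded by a polynomial in $\db(x,y)$.
\end{itemize}

We always choose $g_c(z)$ and $m(x,y,z)$ as near to $z$ as possible in their
cosets of $Z$, so that $d$ and $\db$ agree on their distances from $z$.

By hyperbolicity, $e_Y(z;x,y)$ is within $O(1)$ of the distance from
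$\pi_Y(z)$ to $[x,y]_Y$, and also of $d_Y(z,m(x,y,z))$. Moreover, a geodesic
with ends within $A$ of a given geodesic, or of a given geodesic triangle,
stays within $A+O(1)$ of it. We refer to this as {\sl convexity}.

\begin{lemma}\label{basic}
{\rm(a)} If $d_U(u,v)\le d_U(x,y)+O(1)$ for all $U$, then
$\db(u,v)=O(\db(x,y)+1)$.

{\rm(b)} If $d_Y(x,y)>2\kappa$ and a boundary curve $c$ of $Y$ cuts $U$, then
the projection of $c$ to $\CC(U)$ is within $O(1)$ of $[x,y]_U$.
\end{lemma}

\begin{proof}
Part (a) follows from (F4), applied with two thresholds. In (b), either
$Y\subsetneq U$ and (F2) applies, or $U$ and $Y$ are neither disjoint nor
nested. In the second case one of $d_Y(x,\partial U)$, $d_Y(y,\partial U)$
exceeds $\kappa$, and (F3) applies.
\end{proof}

A vertex $v$ of $\CC(Y)$, for $Y$ non-annular, {\sl determines} at most three
domains of lower level: the annulus about $v$ and the two sides of $v$ in
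$Y$. Any $U\subsetneq Y$ missed by $v$ is equal to or nested in one of them.
Two vertices which miss the same $U\subsetneq Y$ are at distance at most $2$.

\begin{lemma}\label{count}
The number of domains $Y$ such that $d_Y(x,y)>\kappa$, and such that
$d_W(x,\partial Y)\le A$ for all $W\supsetneq Y$, is bounded in terms of $A$.
\end{lemma}

\begin{proof}
If $Y\ne S$ then by (F2) it lies in a domain $W$ determined by one of the
first $A+O(1)$ vertices of $[x,y]_S$. If $Y\ne W$, repeat the argument in
$W$. We reach $Y$ after fewer than $n$ steps, with $O(A+1)$ choices at each.
\end{proof}

The next lemma is a form of the contraction property found in
\cite{Beh,BM1,DR}. Note that $f_{x,y}(z):=e_S(x;y,z)$ is, up to $O(1)$, the
position along $[x,y]_S$ of the point nearest to $\pi_S(z)$.

\begin{lemma}[Close approach]\label{close}
There is a constant $C_1$ such that the following hold for every $N\ge C_1$
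and every path of cost $L$ from $u$ to $v$.

{\rm(a)} If $c$ is a boundary curve of $Y$ and $d_Y(u,v)\ge N$, then some
vertex $z$ of the path has $d(z,g_c(z))\le C_1L/N$.

{\rm(b)} If $|f_{x,y}(u)-f_{x,y}(v)|\ge N$, then some vertex $z$ of the path
has $d(z,m(x,y,z))\le C_1L/N$.
\end{lemma}

\begin{proof}
Fix a sufficiently large constant $B=O(1)$. The function $d_Y(u,\cdot)$,
respectively $f_{x,y}$, changes by $O(1)$ along an edge. So the number of
non-overlapping subpaths along which it changes by more than $B$ is at least
proportional to $N$. One of these, from $z$ to $z'$ say, has cost $O(L/N)$.
Let $t$ be the gate, respectively the centroid, in the statement. Since
$N=O(L)$, it suffices by lemma \ref{basic}(a) to show that
$$d_U(z,t)\le d_U(z,z')+O(1)\quad\hbox{for all }U.$$

In case (a) this follows from (F6) if $c$ misses $U$, and from lemma
\ref{basic}(b) if $c$ cuts $U$.

In case (b) we may suppose, exchanging $x$ and $y$ if necessary, that
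$f_{x,y}(z')>f_{x,y}(z)$. By hyperbolicity $[z,z']_S$ passes within $O(1)$ of
$\pi_S(t)$, which deals with $U=S$. Also $[z',y]_S$ is at distance more than
$2$ from $[z,t]_S$. If $U\ne S$ and $d_U(z,t)>\kappa$, then a vertex of
$[z,t]_S$ misses $U$, so every vertex of $[z',y]_S$ cuts $U$. Hence
$d_U(z',y)\le\kappa$, and
$d_U(z,t)\le d_U(z,y)+O(1)\le d_U(z,z')+O(1)$.
\end{proof}

\section{Taut paths}

We call a path from $x$ to $y$ {\sl $K$--taut} if $e_Y(z;x,y)\le K$ for every
vertex $z$ of the path and every {\it non-annular\/} domain $Y$. In $B_2$ we
regard every path as taut. We always take $K\ge1$.

\begin{theorem}\label{taut}
For every $n$, every choice of weights and every $\eps>0$ there is a $K$ such
that any $x,y\in B_n$ are joined by a $K$--taut path of cost at most
$(1+\eps)d(x,y)$.
\end{theorem}

\rk{Example}Geodesics need not be uniformly taut. Every positive word of
length $k$ extends to a positive word for $\Delta^{2k}$, which is a geodesic.
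The ends of this geodesic have the same curve diagram. Yet the given word may
be a high power of a pseudo-Anosov braid, and there are exponentially many
braids which it can represent.

\medskip
We prove the theorem by induction on $n$. For the rest of this section
$n\ge3$, and the theorem is assumed for fewer strings, with all weights. We
begin with two ways of making taut paths.

\begin{lemma}\label{central}
There is a constant $C_2\ge1$ such that any $x,y$ are joined by a $C_2$--taut
path of cost at most $d(x,y)+C_2\db(x,y)$.
\end{lemma}

\begin{proof}
Follow the path of (F5), of cost $h\le\kappa\db(x,y)$, to a point
$y_1\in yZ$. Continue to $y$ by repeating a fixed positive word for
$\Delta^2$, or its inverse. This second part is a geodesic, so it costs
$d(y_1,y)\le h+d(x,y)$. All its vertices are within $O(1)$ of $yZ$.
\end{proof}

\begin{lemma}[Short cut]\label{cut}
For every $\delta\in(0,1)$ there is a $K$ with the following property. Let
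$c$ be a curve, and let $u,v$ be braids with gates $\hat u=g_c(u)$ and
$\hat v=g_c(v)$. Then there are $K$--taut paths from $u$ to $\hat u$, from
$\hat u$ to $\hat v$, and from $\hat v$ to $v$, of total cost at most
$$(1+\delta)d(u,v)+O\bigl(d(u,\hat u)+d(v,\hat v)\bigr).$$
\end{lemma}

\begin{proof}
Use lemma \ref{central} for the first and third paths. For the second, apply
the inductive hypothesis to the inner and the outer braids, and perform the
two resulting paths in succession. By lemma \ref{add} the cost is at most
$(1+\delta)d(\hat u,\hat v)$.

This path stays within $O(1)$ of $P_c$, so its projection to any domain cut
by $c$ has diameter $O(1)$. A non-annular domain missed by $c$ is a domain
for the inner or the outer braid group. Round curves for those groups give
round curves in $S$, so the two notions of projection agree up to $O(1)$.
Thus the path is taut. Only finitely many systems of inner and outer weights
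arise, so $K$ is independent of $c$.
\end{proof}

\sh{Joining taut paths}

\begin{prop}\label{join}
Given $r$, $K$ and $\eps>0$, there is a $K'$ such that any concatenation of
at most $r$ paths, each $K$--taut, can be replaced by a $K'$--taut path with
the same ends and at most $1+\eps$ times the cost.
\end{prop}

\begin{proof}
By iteration it is enough to treat two paths, from $x$ to $z$ and from $z$ to
$y$. Put $m=m(x,y,z)$ and $e_U(p)=e_U(p;x,y)$. We modify the concatenation
level by level, writing $L$ for its current cost. Say that it is {\sl
$A$--controlled above level $\xi$} if every vertex $p$ satisfies:
\begin{itemize}
\item[(i)] for every non-annular $U$, the set $\pi_U(p)$ is within $A$ of the
triangle $[x,y]_U\cup[y,z]_U\cup[z,x]_U$;
\item[(ii)] $e_U(p)\le A$ for every $U$ of level greater than $\xi$.
\end{itemize}
Control above level $0$ implies tautness, and $S$ is the only domain of level
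$n-2$. So it suffices to prove the following for every $\eta>0$.

\rk{Claim 1}At the price of a factor $1+\eta$ in cost, the path can be made
$A$--controlled above level $n-3$, with $A$ depending only on $K$ and $\eta$.

\rk{Claim 2}At the same price, a path which is $A$--controlled above level
$\xi$, where $1\le\xi\le n-3$, can be made $A'$--controlled above level
$\xi-1$, with $A'$ depending only on $A$ and $\eta$.

\medskip
For claim 1, note that (i) already holds with $A=K+O(1)$. Take an integer $N$
large compared with $K$ and $1/\eta$. If $e_S(z)<N(N+1)$ then (ii) holds by
convexity, with $A=N(N+1)+K+O(1)$. Otherwise, for $1\le j\le N+1$, let $u_j$
be the first vertex of the first path with $e_S\ge jN$. For some $j\le N$ the
subpath from $u=u_j$ to $u^+=u_{j+1}$ costs at most $L/N$. Let $v^+$ be the
last vertex of the second path with $e_S\ge(j+1)N$.

A vertex $p$ of either path with $e_S(p)\ge N$ projects within $O(K)$ of the
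point of $[m,z]_S$ at distance $e_S(p)$ from $\pi_S(m)$. It follows that
$d_S(u^+,v^+)=O(K)$, and that $\pi_S(u)$ is within $O(K)$ of $[y,u^+]_S$.
Therefore
$$f_{u,u^+}(v^+)\ge N-O(K)\quad\hbox{and}\quad f_{u,u^+}(y)=O(K).$$
By lemma \ref{close}(b), some vertex $v$ between $v^+$ and $y$ is within
$O(L/N)$ of $m(u,u^+,v)$. By lemma \ref{basic}(a) this centroid is at
$\db$--distance $O(L/N)$ from $u$. So $\db(u,v)=O(L/N)$.

Replace the part of the path between $u$ and $v$ by the path of lemma
\ref{central}. The cost rises by at most $O(L/N)$. The vertices which were
kept have $e_S\le N(N+1)+O(1)$, and convexity gives (i) and (ii) for the new
ones. This proves claim 1.

For claim 2, call a domain $Y$ of level $\xi$ {\sl bad} if $e_Y(p)>A+B$ for
some vertex $p$, where $B=O(1)$ is sufficiently large. We first count the bad
domains. If $Y$ is bad then (i) gives $e_Y(z)\ge B-O(1)$. Hence
$$d_Y(x,p),\quad d_Y(x,z),\quad d_Y(y,z),\quad d_Y(m,z)$$
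all exceed $\kappa$. Let $W\supsetneq Y$. By (F2), $\partial Y$ is within
$O(1)$ of $[x,p]_W$, and so by (ii) it is within $A+O(1)$ of $[x,y]_W$. It is
also within $O(1)$ of both $[x,z]_W$ and $[y,z]_W$. Consequently
$d_W(m,\partial Y)\le A+O(1)$. By lemma \ref{count}, applied to $m$ and $z$,
there are at most $q$ bad domains, where $q\ge1$ depends only on $A$.

Fix this list of bad domains. Now choose $\delta$ and $1/N$ small compared
with $\eta/q$, and let $K_1$ be the constant of lemma \ref{cut} for $\delta$.
We treat each domain $Y$ of the list once. If $e_Y<N$ along the current path
we do nothing. Otherwise let $p$ and $p'$ be the first and last vertices with
$e_Y\ge N$, and let $c$ be a boundary curve of $Y$. We have $d_Y(x,p)\ge N$
and $d_Y(p',y)\ge N$. So lemma \ref{close}(a) gives a vertex $u$ between $x$
and $p$, and a vertex $v$ between $p'$ and $y$, each within $O(L/N)$ of its
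gate in $P_c$. Replace the part between $u$ and $v$ by the short cut of lemma
\ref{cut}. The cost is multiplied by at most $1+\delta+O(1/N)$.

Since $c$ misses $Y$, the detours in $Y$ of $u$, $v$ and their gates are at
most $N+O(1)$. So the new path has $e_Y\le N+K_1+O(1)$ throughout.

Next consider any non-annular $U$. If $c$ misses $U$, the two gates project
within $O(1)$ of $\pi_U(u)$ and $\pi_U(v)$. If $c$ cuts $U$, they project
within $O(1)$ of $[x,p]_U$, by lemma \ref{basic}(b). Now $x$, $p$, $u$ and $v$
all lie on the old path. So by convexity neither the maximum of $e_U$ nor the
maximum distance from the triangle in (i) increases by more than $K_1+O(1)$.

After at most $q$ replacements the cost has been multiplied by at most
$1+\eta$, and the path is $A'$--controlled above level $\xi-1$ with
$A'=A+B+N+q(K_1+O(1))$.
\end{proof}

\sh{Finding room for short cuts}

In the next proposition it is essential that $C_3$ does not depend on $D$ or
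$\delta$.

\begin{prop}\label{room}
There is a constant $C_3\ge1$ such that, for all $D$ and $\delta>0$, there is
a number $b$ with the following property. Any path of cost $L$ from $x$ to
$y$, where $d_S(x,y)\le D$, has at most $b$ non-overlapping subpaths, from
$u_i$ to $v_i$ say, such that
\begin{itemize}
\item[\rm(1)] their total cost is at least $\db(x,y)/C_3-b$;
\item[\rm(2)] for suitable curves $c_i$ we have
$\sum_i\bigl(d(u_i,g_{c_i}(u_i))+d(v_i,g_{c_i}(v_i))\bigr)\le\delta L$.
\end{itemize}
\end{prop}

\begin{proof}
We construct a family of domains in generations. Generation $0$ consists of
$S$, and we take an integer $N_0\ge D$. The {\sl children} of a non-annular
domain $Y$ of generation $k$ are the domains determined by those vertices of
$[x,y]_Y$ which lie within $3N_k$ of an end. Annuli have no children. The
children make up generation $k+1$. Their number has a bound $M_{k+1}$
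depending only on $N_0,\ldots,N_k$, and we then choose a sufficiently large
integer $N_{k+1}\ge2nC_1M_{k+1}/\delta$. Levels decrease, so there are fewer
than $n$ generations. (A domain occurring in several generations is counted
in each.)

Call a member $Y$ of generation $k$ {\sl long} if $[x,y]_Y$ has length greater
than $6N_k$. Note that $S$ is not long. For a long $Y$ choose a boundary
curve. Apply lemma \ref{close}(a) to the part of the path up to the first
vertex with $d_Y(x,\cdot)\ge N_k$, and to the part from the last vertex with
$d_Y(\cdot,y)\ge N_k$. We obtain a subpath $I_Y$ whose ends are within
$C_1L/N_k$ of their gates. The sum of these distances over all long members
is at most $\delta L$. Furthermore, if a subpath from $z$ to $z'$ contains
$I_Y$, then
$$d_Y(x,z)\le N_k+O(1)\quad\hbox{and}\quad d_Y(z',y)\le N_k+O(1).\eqno(*)$$

Let $U$ be a domain with $d_U(x,y)>4\kappa$. Let $Y$ be a member of the latest
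possible generation $k$ such that $U=Y$ or $U\subsetneq Y$. Discard $U$ if
$U=Y$ and $Y$ is not long. The sum of $d_U(x,y)$ over discarded domains is
bounded in terms of $D$ and $\delta$. For the remaining $U$ we claim that $Y$
is long, and that
$$d_U(z,z')\ge\tfrac12d_U(x,y)\eqno(**)$$
whenever the subpath from $z$ to $z'$ contains $I_Y$.

If $U=Y$ this follows from $(*)$. Otherwise a vertex $v$ of $[x,y]_Y$ misses
$U$. As $U$ lies in no child of $Y$, this vertex is more than $3N_k$ from both
ends, and so $Y$ is long. By $(*)$ the geodesics $[x,z]_Y$ and $[z',y]_Y$ are
more than $2$ from $v$, so all their vertices cut $U$. By (F2), $d_U(x,z)$ and
$d_U(z',y)$ are at most $\kappa$, which gives $(**)$.

Now apply (F4) with threshold $4\kappa$ to $x$ and $y$, and with threshold
$2\kappa$ to the ends of each component of the union of the $I_Y$, regarded
as time intervals. By $(**)$, this union has cost at least a fixed multiple
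of $\db(x,y)$, less a number bounded in terms of $D$ and $\delta$. Finally,
take a minimal subfamily with the same union and list it in order. Its odd
members do not overlap, nor do its even members, and one of these two
families carries at least half the cost.
\end{proof}

\sh{Proof of theorem \ref{taut}}

Call $\lambda\ge1$ {\sl achievable} for a set of pairs $(x,y)$ if there is a
$K$ such that each of these pairs is joined by a $K$--taut path of cost at
most $\lambda d(x,y)$. By lemma \ref{central}, $1+C_2$ is achievable for all
pairs. Put $\alpha=1/(8C_2C_3)$.

\rk{Claim 3}If $\lambda\in(1,1+C_2]$ is achievable for all pairs then, for
each $D$, the number $\lambda-\alpha(\lambda-1)^2$ is achievable for the pairs
with $d_S(x,y)\le D$.

\rk{Claim 4}If, for each $D$, the number $\mu$ is achievable for the pairs
with $d_S(x,y)\le D$, then every $\mu'>\mu$ is achievable for all pairs.

\medskip
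Together the claims allow us to replace $\lambda$ by
$\lambda-\frac12\alpha(\lambda-1)^2$. The iterates of this map tend to $1$, so
the theorem follows.

To prove claim 3, take a geodesic from $x$ to $y$, of cost $L$. We may assume
that $L$ exceeds any given bound, since a geodesic is $O(L+1)$--taut. Put
$\theta=(\lambda-1)/(2C_2)$. If $\db(x,y)\le\theta L$ then lemma
\ref{central} gives a taut path of cost at most $\frac12(1+\lambda)L$, which
is good enough.

Otherwise apply proposition \ref{room}, with a small $\delta$. For large $L$
the subpaths have total cost $L'\ge\theta L/(2C_3)$. Replace them by short
cuts, and replace each complementary subpath by a taut path costing at most
$\lambda$ times as much. The result is a concatenation of boundedly many
uniformly taut paths. Proposition \ref{join} converts it into one uniformly
taut path, of cost at most
$$(1+\delta)\bigl(\lambda(L-L')+(1+\delta)L'+O(\delta L)\bigr)
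\le\bigl(\lambda-2\alpha(\lambda-1)^2+O(\delta)\bigr)L.$$
For small $\delta$ this proves claim 3.

To prove claim 4, again take a geodesic of cost $L$. Put $f=f_{x,y}$ and fix a
large $N$. For $1\le j\le f(y)/N-1$, consider the subpath which ends at the
first vertex with $f\ge(j+1)N$ and starts at the last earlier vertex with
$f\le jN$. Let its cost be $L_j$. These subpaths occur in order, and overlap
in at most single edges, so $\sum L_j\le2L$. By lemma \ref{close}(b), the
$j$th contains a vertex $z_j$ within $C_1L_j/N$ of $m_j=m(x,y,z_j)$.

Consider the sequence $x,m_1,m_2,\ldots,y$. The distances between consecutive
terms add up to at most $(1+O(1/N))L$. Consecutive terms are within
$3N+O(1)$ in $\CC(S)$, so they can be joined by $K$--taut paths with cost
ratio at most $\mu$, where $K$ depends only on $N$ and $\mu$. Every term lies
in $H_{O(1)}(x,y)$. By convexity the concatenation is therefore
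$(K+O(1))$--taut, however many terms there are. Its cost is at most
$\mu(1+O(1/N))L$, which proves claim 4.\qed

\section{Comparing curve diagrams}

From now on all weights are $1$. The real axis, cut at the punctures, is the
trivial curve diagram of \cite{FGRRW}. Complete it to an ideal triangulation
of $S$. A curve is in {\sl reduced form} if it forms no bigon with an edge.
The cyclic list of edges which it then crosses is its {\sl cutting sequence}.
We fix a complete hyperbolic metric of finite area and make all edges, curves
and boundaries of domains geodesic. This puts them in reduced form
simultaneously.

A finite sequence $w$ of edges {\sl occurs in} a braid $x$ if it can be read,
in one direction or the other, along some curve of $xR$. For fixed $w$ this
can be decided in polynomial time from a word for $x$; see the appendix.

We recall the description of the boundary of $\CC(Y)$, for $Y$ non-annular,
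due to Klarreich \cite{Kl}, in the form given by Hamenst\"adt \cite{Ham}. Its
points are the minimal geodesic laminations $\nu$ which fill $Y$. A sequence
of curves in $Y$ converges to $\nu$ if and only if each of its Hausdorff
accumulation points contains $\nu$.

\begin{lemma}\label{occur}
Let $(x_k)$ be a sequence of braids.

{\rm(a)} Let $U$ be the annulus about a curve $c$. Then $d_U(1,x_k)$ is
bounded if and only if there is a bound on the powers of the cutting sequence
of $c$ which can be read along curves of $x_kR$ other than $c$.

{\rm(b)} Let $\nu$ be a minimal lamination filling a non-annular domain $Y$.
Then $\pi_Y(x_k)\to\nu$ if and only if each finite sequence read along a leaf
of $\nu$ occurs in $x_k$ for all large $k$.
\end{lemma}

\begin{proof}
(a) Suppose that a lift of a curve other than $c$ shares many periods with a
lift of $c$. Then the two lifts cross, since otherwise the first would meet
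its own translate along the second. For a lift which does cross, the number
of shared periods is its twisting about $c$ relative to the triangulation, up
to a bounded error. For a curve of $x_kR$ this is $d_U(1,x_k)$, up to a bounded
error. Some curve of $x_kR$ crosses $c$, because $R$ fills.

(b) Suppose that the sequences occur. Then there are components $a_k$ of
intersections of $Y$ with curves of $x_kR$ which approximate longer and longer
segments of a leaf. Let $b_k\in\pi_Y(x_k)$ be obtained from $a_k$, so that
$b_k$ does not cross $a_k$. The leaf is dense in $\nu$, so no Hausdorff
accumulation point of the $b_k$ crosses $\nu$ transversely. As $\nu$ fills
$Y$, each of them contains $\nu$, and so $b_k\to\nu$.

Conversely suppose that $b_k\in\pi_Y(x_k)$ tend to $\nu$, and let $a_k$ be the
components from which they are obtained. Each $a_k$ crosses $\nu$. The angle
of crossing tends to zero, since otherwise $a_k$ would cross $b_k$ for some
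large $k$. So $a_k$ follows a leaf for longer and longer distances. By
minimality, a given finite sequence read along $\nu$ is read along every
sufficiently long leaf segment.
\end{proof}

\begin{prop}[Test for detours]\label{test}
For every $A$ there is an $A'$, and a polynomial time test on triples of braid
words $x,y,z$, which accepts whenever $z\in H_A(x,y)$ and accepts only if
$z\in H_{A'}(x,y)$.
\end{prop}

\begin{proof}
After translating by $z^{-1}$ we may take $z=1$. We describe countably many
polynomial time checks, each of which rejects only if $1\notin H_A(x,y)$.

{\sl Twisting checks.} Fix a curve $c$, with annulus $U$. By (F1) there is an
integer $j$ with $|j|=O(|x|+1)$ and $d_U(1,T_c^jx)=O(1)$. Search this range
for an integer $j(x)$ such that no curve of $T_c^{j(x)}xR$ other than $c$
reads a certain fixed high power of the cutting sequence of $c$. By lemma
\ref{occur}(a) the search succeeds if the power is high enough, and
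$d_U(1,T_c^{j(x)}x)$ is then bounded in terms of $c$. Hence
$$\tfrac12\bigl(|j(x)|+|j(y)|-|j(x)-j(y)|\bigr)$$
differs from $e_U(1;x,y)$ by at most a constant $E_c$. The check for $c$
rejects if this number exceeds $A+E_c$.

{\sl Overlap checks.} Call a sequence $w$ of edges {\sl decisive} if
$1\notin H_A(x,y)$ for all pairs $x,y$ in both of which $w$ occurs. The check
for a decisive $w$ rejects if $w$ occurs in both $x$ and $y$.

We claim that finitely many of these checks suffice, for some $A'$. If not,
enumerate the checks, and choose pairs $x_k,y_k$ which pass the first $k$ of
them although $1\notin H_k(x_k,y_k)$. The centroids $m_k=m(1,x_k,y_k)$ then
satisfy $\db(1,m_k)\to\infty$. Since $R$ fills, there is a round curve $a$
such that, after passing to a subsequence, the curves $m_ka$ are distinct and
converge in the Hausdorff topology. Let $\nu$ be a minimal sublamination of
the limit.

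Suppose that $\nu$ is a closed curve $c$, with annulus $U$. Then
$d_U(1,m_k)\to\infty$ by lemma \ref{occur}(a), and so
$e_U(1;x_k,y_k)\to\infty$. The check for $c$ therefore rejects for all large
$k$, a contradiction.

Otherwise $\nu$ fills a non-annular domain $Y$, and $\pi_Y(m_k)\to\nu$ by lemma
\ref{occur}(b). Since $\pi_Y(m_k)$ is within $\kappa$ of $[1,x_k]_Y$ and of
$[1,y_k]_Y$, both $\pi_Y(x_k)$ and $\pi_Y(y_k)$ tend to $\nu$. Let $w_j$ consist
of the first $j$ edges crossed by a fixed half-leaf of $\nu$. Each $w_j$ occurs
in both $x_k$ and $y_k$ for all large $k$, so no $w_j$ is decisive. Hence there
are pairs $p_j,q_j$, in both of which $w_j$ occurs, with $1\in H_A(p_j,q_j)$.
But lemma \ref{occur}(b) shows that $\pi_Y(p_j)$ and $\pi_Y(q_j)$ both tend to
$\nu$. Their Gromov product $e_Y(1;p_j,q_j)$ therefore tends to infinity, which
is again a contradiction.
\end{proof}

\section{The algorithm}

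A taut path may make large detours in annuli, so its vertices need not pass
the test of proposition \ref{test}. We allow for this by adding a bounded
number of twists. A {\sl block of size at most $M$} is a generator
$\sigma_i^{\pm1}$, or a power $T^k$ with $|k|\le M$, where $T$ is the full twist
on some consecutive strings (possibly all of them).

\begin{lemma}\label{blocks}
For every $K$ there is an $r$ with the following property. If $d_Y(u,v)\le K$
for all non-annular $Y$, then $u^{-1}v$ is a product of $r$ blocks of size at
most $r(d(u,v)+1)$.
\end{lemma}

\begin{proof}
It is enough to work modulo $Z$, since the exponent sum bounds the final power
of $\Delta^2$. By (F2) and lemma \ref{count}, the number $q$ of annuli $U$ with
$d_U(u,v)>\kappa$ is bounded in terms of $K$. So it suffices to prove the
following statement, by induction on $q$. {\sl If $d_U(u,v)\le M$ for all
domains, and $d_U(u,v)\le A$ except for at most $q$ annuli, then modulo $Z$ the
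braid $u^{-1}v$ is a product of a number of blocks bounded in terms of $A$ and
$q$, each of size at most $M+O(q)$.}

For $q=0$ this follows from (F4). For $q>0$ we may suppose that $A\ge2\kappa$,
and that the annulus $U_0$ about a curve $c$ has $d_{U_0}(u,v)>A$. Put
$\hat u=g_c(u)$ and $\hat v=g_c(v)$. Choose $k$ with $|k|\le M+O(1)$ and
$d_{U_0}(T_c^k\hat u,\hat v)=O(1)$. Since $\hat u^{-1}c$ is round,
$\hat u^{-1}T_c^k\hat u$ is a block.

Consider the three pairs
$$(u,\hat u),\qquad(T_c^k\hat u,\hat v),\qquad(\hat v,v).$$
Each has distance $O(1)$ in $U_0$. In any other domain $U$, each has distance at
most $d_U(u,v)+O(1)$. If $c$ cuts $U$ this follows from lemma \ref{basic}(b).
If $c$ misses $U$ it follows from (F6), because $T_c$ then changes projections
to $U$ by $O(1)$ however often it is applied. So the inductive hypothesis
applies to all three pairs.
\end{proof}

We now fix the constants. Choose $A=O(1)$ such that, for all $\beta$ and $z$,
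the path of (F5) from $1$ to the coset of $m(1,\beta,z)$ lies in
$H_A(1,\beta)$. This is possible by convexity. Take the test of proposition
\ref{test} for this $A$. Given $\eps\in(0,1]$, take $K$ from theorem \ref{taut},
and let $r$ be the number given by lemma \ref{blocks} for $K+O(1)$.

\begin{algo}\label{alg}\rm
The input is a word of length $\ell\ge1$ representing $\beta$.
\begin{itemize}
\item[(1)] Search the Cayley graph of $B_n/Z$ breadth first from $1$, to depth
$C_4\ell$, passing only through those $z$ for which the test accepts
$(1,\beta,z)$. Let $H$ be the set of words found, one for each coset.
\item[(2)] List the set $V$ of all braids $hb_1\cdots b_r$, where $h\in H$ and
the $b_i$ are blocks of size at most $C_5r\ell$.
\item[(3)] Find a shortest path from $1$ to $\beta$ in the subgraph of the Cayley
graph of $B_n$ spanned by $V$, and output the word which it spells.
\end{itemize}
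Here $C_4$, and then $C_5$, are sufficiently large constants depending on $n$.
\end{algo}

\begin{proof}[Proof of the main theorem]
The cosets accepted in step (1) lie in $H_{A'}(1,\beta)$, so by (F8) there are
polynomially many. Since $r$ is fixed, $V$ also has polynomial size, and its
members are given by words of length linear in $\ell$. Equality of braids can be
decided in quadratic time \cite{FGRRW}. So can equality modulo $Z$, because the
exponent sum determines the only possible power of $\Delta^2$. Thus the algorithm
runs in polynomial time.

By theorem \ref{taut} there is a $K$--taut path from $1$ to $\beta$ of length at
most $(1+\eps)|\beta|\le2\ell$. It remains to see that each of its vertices $z$
lies in $V$. By the choice of $A$, and by lemma \ref{basic}(a), step (1) finds a
word $h$ in the coset of $m(1,\beta,z)$. For every non-annular $Y$ we have
$$d_Y(h,z)\le e_Y(z;1,\beta)+O(1)\le K+O(1).$$
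Also $d(h,z)=O(\ell)$. Hence $z\in V$ by lemma \ref{blocks}.
\end{proof}

\rk{Final remarks}(1) The same algorithm approximates the weighted crossing
number, for any fixed weights. One uses theorem \ref{taut} for those weights, and
looks for a cheapest path in step (3).

(2) The algorithm is not meant to be practical. The degree of the polynomial
depends on $n$ and $\eps$. The test for detours uses a finite table which depends
only on $n$, and whose existence we have proved by compactness.

\appendix
\section{Appendix: Searching a cutting sequence}

The cutting sequences of $xR$ may be exponentially long, so they cannot be written
out. We explain how to decide in polynomial time whether a fixed sequence
$w=e_1\ldots e_s$ can be read along $xa$, where $a$ is a round curve. The method
is standard; compare \cite{Dyn,AHT}.

Record a curve in reduced form by the number of times it crosses each edge of the
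triangulation. These numbers determine the curve, so in particular we can decide
whether it equals a given curve $c$. Each generator of $B_n$ acts by a fixed
sequence of flips. If a quadrilateral carries numbers $t_1,t_2,t_3,t_4$ on its
sides, in order, and $t$ on its diagonal, then the flipped diagonal carries
$$\max(t_1+t_3,\,t_2+t_4)-t.$$
So if $x$ is given by a word of length $\ell$, the numbers for $xa$ have
$O(\ell)$ digits and can be computed in polynomial time.

Now number the crossing points along each edge consecutively. In a triangle with
numbers $t_1,t_2,t_3$, exactly $(t_1+t_2-t_3)/2$ arcs join the first side to the
second. Their ends form an interval on each of the two sides, and the arcs match
these intervals by a known map of the form $i\mapsto\pm i+\hbox{constant}$.

Start with all the points on $e_1$ and one of the two directions of crossing.
Retain the points whose arcs lead to $e_2$, carry them to $e_2$, and continue in
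the same way. At each stage the survivors form an interval, so only its two ends
need be stored. The sequence $w$ can be read along $xa$ if and only if, for one of
the two initial directions, the final interval is non-empty.

\end{document}
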